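\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\ZF}{\axiom{ZF}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\AC}{\axiom{AC}}
\newcommand{\ACWO}{\axiom{AC}_{\axiom{WO}}}
\newcommand{\DC}{\axiom{DC}}
\newcommand{\BPI}{\axiom{BPI}}
\newcommand{\GCH}{\axiom{GCH}}
\newcommand{\KWP}{\axiom{KWP}}
\DeclareMathOperator{\dom}{dom}
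\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\val}{val}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\power}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\sd}{\mathbin\triangle}

\title[All the failures that the Prime Ideal Theorem allows]{All the structural failures of choice that the Prime Ideal Theorem allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karagila constructed a model of $\ZF$ in which every structural failure of the axiom of choice has a proper class of counterexamples, and asked which weak choice principles can survive such a construction. We show that the Boolean Prime Ideal Theorem survives with no loss: every model of $\ZFC$ extends to a model of $\ZF+\BPI$ which contains copies, correct to arbitrarily high rank, of exactly those permutation models over itself that satisfy $\BPI$. For Dependent Choice we refute the corresponding statement. We show that it becomes consistent with $\DC_{<\mu}$ when restricted to $\mu$-complete filters, and we prove a similar consistency result for choice from well-ordered families.
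\end{abstract}
\maketitle

\section{Introduction}
Most counterexamples to the axiom of choice follow one recipe. We take a structure with many automorphisms, decide which groups of automorphisms are large, and pass to a universe which only sees what is invariant under a large group. If atoms are allowed, this universe is a permutation model. If they are not, the Jech--Sochor theorem \cite[Chapter~6]{Jech:AC} provides a symmetric extension with a set that imitates the atoms up to any prescribed rank.

It is much harder to follow the recipe until nothing is left to do. Every new set brings new fields, groups and partial orders, and these want counterexamples of their own. In \cite{Karagila:Failures} Karagila showed that one can catch up. Using a class-length iteration of symmetric extensions, he obtained a model of $\ZF$ which contains a symmetric copy of each of its own structures, and so every structural failure of choice occurs there with a proper class of counterexamples.

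None of the usual weak choice principles holds in that model. So it is natural to fix such a principle and ask for a model in which everything fails, except for what the principle protects. This is raised in \cite[\S6]{Karagila:Failures} for Dependent Choice, where a positive answer is expected, and for the Boolean Prime Ideal Theorem ($\BPI$) and choice from well-ordered families ($\ACWO$), where suitable preservation theorems were missing.

To state our results, say that a permutation system (a set, a group acting on it, and a filter of subgroups) is \textit{realised} if for every $\alpha$ there is a set whose first $\alpha$ power sets look like those of the atoms in the associated permutation model. The precise definition is in \S\ref{sec:prelim}. The permutation model is formed over the choiceless universe in which we work, and no part of the system needs to be well-orderable.

\begin{main}\label{thm:A}
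Every model $V$ of $\ZFC$ has an extension satisfying $\ZF+\BPI$ in which a permutation system is realised if and only if its permutation model satisfies $\BPI$.
\end{main}

The ``only if'' holds in any model of $\BPI$, so this is best possible. It turns out that nothing of the kind is true of Dependent Choice, whichever method of iteration one may invent.

\begin{main}\label{thm:B}
Assume $\ZF+\DC_{<\mu}$, where $\mu$ is regular and uncountable. Then there is a permutation system which is not realised, although its permutation model satisfies $\DC_{<\mu}$.
\end{main}

The usual way of securing $\DC_{<\mu}$ is to use a $\mu$-complete filter, and for these Karagila's expectation is correct. Call a filter \textit{$\infty$-complete} if it is closed under all well-orderable intersections.

\begin{main}\label{thm:C}
Let $V$ be a model of $\ZFC$.
\begin{enumerate}
\item For each infinite regular $\mu$, $V$ has an extension satisfying $\ZF+\DC_{<\mu}$ in which every $\mu$-complete permutation system is realised.
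\item $V$ has an extension satisfying $\ZF+\ACWO+\lnot\AC$ in which every $\infty$-complete permutation system is realised.
\end{enumerate}
\end{main}

The structural part of Karagila's theorem is the case $\mu=\omega$. As sample consequences, $\BPI$ is consistent with every set being the image of a Dedekind-finite set, and $\ACWO$ is consistent with every field having an infinite dimensional vector space whose only endomorphisms are scalars. We do not know whether the exact analogue of Theorem~\ref{thm:A} holds for $\ACWO$.

Karagila also builds Morris coding into his model, so that choice cannot be restored without adding ordinals. We go the other way. Each of our models lies inside a class-generic extension of $V$ which satisfies $\ZFC$, agrees with $V$ up to any prescribed rank, and has the same cofinalities as $V$ if $\GCH$ holds there. Moreover, in our models every non-empty set is the image of the power set of an ordinal.

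Several earlier results are close to ours. Pincus \cite{Pincus:1972,Pincus:1977} proved transfer theorems which carry $\BPI$, or forms of Dependent Choice, from a permutation model to a model of $\ZF$. These deal with one permutation model at a time, formed over a model of choice. Blass \cite{Blass:1986,Blass:2011} characterised the permutation models of $\BPI$ by a Ramsey property, which amounts to extreme amenability. Halpern and L\'evy \cite{HalpernLevy} proved $\BPI$ in Cohen's model, and Stefanovi\'c \cite{Stefanovic} extended this to other forcing notions; their argument is one step of our induction. Ransom \cite{Ransom} gave a sufficient condition for $\BPI$ in a symmetric extension, and recalled Karagila's question about iterations. A general theory of iterations with infinite supports is now available \cite{KS:Theory}, but we will not need it.

\subsection{Structure of this paper}
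In \S\ref{sec:prelim} we discuss permutation systems over a model of $\ZF$. All of our models come from one construction, which is given in \S\ref{sec:construction}. We prove Theorem~\ref{thm:C} in \S\ref{sec:dc}, Theorem~\ref{thm:A} in \S\ref{sec:bpi}, and Theorem~\ref{thm:B} in \S\ref{sec:no}, which depends only on the preliminaries. Concrete consequences are collected in \S\ref{sec:beasts}, and we end with some questions.

\section{Preliminaries}\label{sec:prelim}
We follow \cite{Jech:ST} for forcing and \cite{Jech:AC} for permutation models. In this section we work in $\ZF$.

A Boolean algebra is \textit{non-trivial} if $0\neq1$, and $\BPI$ states that every such algebra has an ultrafilter. If $R\subseteq X^{<\nu}\times X$, an \textit{$R$-path} is a sequence $t$ such that $\tup{t\restriction\gamma,t(\gamma)}\in R$ for all $\gamma\in\dom t$. The principle $\DC_\nu$ states that if $\dom R=X^{<\nu}$, then there is an $R$-path of length $\nu$, and $\DC_{<\mu}$ asserts this for all cardinals $\nu<\mu$.

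Throughout, $\mu$ is an infinite regular cardinal or $\infty$. A set is \textit{small} if it is well-orderable of size less than $\mu$, so for $\mu=\infty$ this just means well-orderable. Under $\DC_{<\mu}$, or $\ACWO$ if $\mu=\infty$, small families have choice functions, and hence small unions of small sets are small.

\subsection{Permutation systems and their copies}
For a set $A$, let $R(A)=\bigcup_\alpha R_\alpha(A)$ be the cumulative hierarchy in which the elements of $A$ are treated as atoms: $R_0(A)=A$, $R_{\alpha+1}(A)=A\cup\power(R_\alpha(A))$, with unions at limits.\footnote{Formally, atoms and sets carry different tags, so this is a class defined in $\ZF$. We suppress the tags.} We regard $R_\alpha(A)$ as a structure with membership and a predicate for the atoms, and identify its pure part with $V_\alpha$.

A \textit{permutation system}, or just a \textit{system}, is a triple $S=\tup{A,G,\sF}$, where the group $G$ acts on $A$, and $\sF$ is a normal filter of subgroups of $G$ containing the stabiliser of each point. The action extends to $R(A)$, and $x$ is \textit{symmetric} if $\stab(x)\in\sF$. The \textit{permutation model} $N(S)$ is the class of hereditarily symmetric members of $R(A)$, and $N_\alpha(S)=N(S)\cap R_\alpha(A)$. We say that $S$ is \textit{$\mu$-complete} if $\sF$ is closed under small intersections, and \textit{trivial} if some member of $\sF$ fixes $A$ pointwise.

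\begin{definition}
A set $A^*$ is an \textit{$\alpha$-copy} of $S$ if there is a non-empty back-and-forth family of finite partial isomorphisms between $N_\alpha(S)$ and $R_\alpha(A^*)$. The system is \textit{realised} if it has an $\alpha$-copy for every $\alpha$.
\end{definition}

Such a family exists exactly when the two structures are isomorphic in a generic extension. In one direction we force with the family. In the other, start with all finite partial isomorphisms and repeatedly discard those which fail the back-and-forth condition. The finite restrictions of an isomorphism lying in an outer model are never discarded.

Any such isomorphism is the identity on the pure sets. So a statement about the atoms which has pure parameters, and whose quantifiers are bounded by some level of the hierarchy, holds in $N(S)$ if and only if it is true of the $\alpha$-copies, for large enough $\alpha$. We refer to this as \textit{transfer}. For example, if $S$ is non-trivial, then in $N(S)$ no pure set maps onto $A$. Therefore, for limit $\alpha$, no member of $V_\alpha$ maps onto an $\alpha$-copy of $S$. In particular, a non-trivial system which is realised has copies in a proper class of different cardinalities.

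The \textit{product} of the systems $S_i=\tup{A_i,G_i,\sF_i}$, for $i\in I$, is the following system $S=\tup{A,G,\sF}$. The group $G=\bigoplus_iG_i$ consists of the finitely supported elements of $\prod_iG_i$. The filter $\sF$ is generated by the groups $\bigoplus_iH_i$ such that $H_i\in\sF_i$ and $\{i\mid H_i\neq G_i\}$ is small. The set $A$ is the disjoint union of the $A_i$ and the set of all left cosets of members of $\sF$. The cosets are there so that each member of $\sF$ is the stabiliser of an atom. The projection to $G_i$ maps $\sF$ onto $\sF_i$, and so $N(S)\cap R(A_i)=N(S_i)$. If small families have choice functions, then a product of $\mu$-complete systems is $\mu$-complete: choose a generating subgroup inside each of the given groups, and intersect coordinatewise.

\subsection{Extreme amenability}
Fix a system $\tup{A,G,\sF}$. A \textit{$G$-algebra} is a Boolean algebra $B$ on which $G$ acts by automorphisms, with all stabilisers in $\sF$. Let $B_G$ be the quotient of $B$ by the ideal generated by $\{b\sd gb\mid b\in B,g\in G\}$. The ultrafilters of $B_G$ correspond to the $G$-invariant ultrafilters of $B$. Left multiplication makes
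\[\cR(G)=\{X\subseteq G\mid HX=X\text{ for some }H\in\sF\}\]
a $G$-algebra, and we say that the system is \textit{extremely amenable} if $\cR(G)_G$ is non-trivial. Like $\mu$-completeness, this property of a system in $V_\xi$ depends only on $V_{\xi+\omega}$.

Over a model of choice the next lemma is known, and its last item is due to Blass \cite{Blass:1986,Blass:2011}. We need to know that $\BPI$ is enough.

\begin{lemma}\label{lem:ea}
Assume $\BPI$.
\begin{enumerate}
\item If $\tup{A,G,\sF}$ is extremely amenable and $B$ is a non-trivial $G$-algebra, then $B_G$ is non-trivial.
\item For $\mu=\omega$, a product of extremely amenable systems is extremely amenable.
\item If $N(S)\models\BPI$, then $N(S)=N(S')$ for some extremely amenable $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be an ultrafilter of $B$. The map $b\mapsto\{g\mid g^{-1}b\in U\}$ is an equivariant homomorphism $B\to\cR(G)$. It induces a homomorphism from $B_G$ to the non-trivial algebra $\cR(G)_G$.

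(2) Let $B=\cR(G)$. As $b\sd ghb\leq(b\sd hb)\lor(hb\sd ghb)$, if $B_G$ were trivial, then finitely many of the factors $G_i$ would already generate the improper ideal. Take the quotients by these factors one at a time. Since the factors commute, each one acts on the previous quotient, with stabilisers in its filter. By (1) the result is non-trivial.

(3) Let $S=\tup{A,G,\sF}$. Shrinking $\sF$, which does not change $N(S)$, we may assume that the stabilisers of the members of $N(S)$ form a base for it. The members of some $Z=N_\alpha(S)$ are enough for this. Write $\ulcorner z\urcorner$ for $z$ regarded as a pure set, and for $X\in\cR(G)$ let
\[\hat X=\{\tup{gz,\ulcorner z\urcorner}\mid z\in Z,\ g\stab(z)\subseteq X\}.\]
The map $X\mapsto\hat X$ is equivariant. It is injective, since $X$ is the union of the cosets $g\stab(z)$ which it contains. So $N(S)$ contains an equivariant copy of $\cR(G)$, and therefore $\cR(G)$ has an ultrafilter $U$ which is invariant under some $H\in\sF$.

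Let $S'=\tup{A,H,\{K\in\sF\mid K\subseteq H\}}$, so that $N(S')=N(S)$. Applying $\BPI$ to a free product, choose an ultrafilter $u_Y$ on each right coset $Y$ of $H$. Then
\[X\mapsto\{g\in G\mid\{y\in Hg\mid gy^{-1}\in X\}\in u_{Hg}\}\]
is an $H$-equivariant homomorphism $\cR(H)\to\cR(G)$, and the preimage of $U$ is an $H$-invariant ultrafilter of $\cR(H)$.
\end{proof}

\section{An iteration disguised as a product}\label{sec:construction}
Let $V$ be a model of $\ZFC$. Fix $\mu$ and an ordinal $\theta$, with $\theta\geq\mu$ if $\mu\neq\infty$. Fix also a property $\cK$ of systems: either ``$\mu$-complete'' or, when $\mu=\omega$, ``extremely amenable''.

At stage $\xi$ we want to copy the product of all the systems of rank below $\xi$ which have the property $\cK$. As in the Jech--Sochor theorem, each atom will be replaced by a set of Cohen generics. The atoms need not lie in $V$, so we index these generics by \textit{definitions} of atoms. This allows us to use a product forcing from $V$, fixed in advance.

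\subsection{The forcing}
Work in $V$. We define cardinals $\beta_\xi<\kappa_\xi$ and sets $J_\xi$ by recursion. The members of $J_\eta$ are the \textit{indices of level $\eta$}. They have the form $\tup{\eta,d,\ell,i}$, where $\ell$ is a sequence of indices of lower levels.

Suppose that we have reached $\xi$, and let $J_{<\xi}=\bigcup_{\eta<\xi}J_\eta$. A set $E\subseteq J_{<\xi}$ is a \textit{support} if
\begin{enumerate}
\item $E$ is small and $|E\cap J_\eta|\leq\kappa_\eta$ for all $\eta<\xi$, and
\item $\rng\ell\subseteq E$ whenever $\tup{\eta,d,\ell,i}\in E$.
\end{enumerate}
Let $L_\xi$ be the set of \textit{lists}, that is, injections from an ordinal into such a support. Let $\PP_\xi$ be the Easton product of $\Add(\kappa_\eta,J_\eta)$ for $\eta<\xi$. So a condition $p$ assigns members of $2^{<\kappa_\eta}$ to fewer than $\kappa_\eta$ indices of level $\eta$, for an Easton set of levels. Let $\beta_\xi$ be the least $\beth$-fixed point above $\theta$, $\xi$, and the ranks of $L_\xi$ and $\PP_\xi$. Finally, set
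\[\kappa_\xi=\beta_\xi^+,\qquad J_\xi=\{\xi\}\times V_{\beta_\xi}\times L_\xi\times\kappa_\xi^+.\]
A \textit{fibre} is the set of all indices with three given first coordinates. Level $\xi$ consists of $\beta_\xi$ fibres, each of size $\kappa_\xi^+$. Every index belongs to a support, and the union of two supports is a support. If $\mu\neq\infty$, so is the union of fewer than $\mu$ supports.

Let $\PP=\bigcup_\xi\PP_\xi$. We identify a generic filter for $\PP$, or for some $\PP_\lambda$, with the function $c$ sending each $j\in J_\eta$ to its Cohen generic $c(j)\in2^{\kappa_\eta}$. Note that $c$ is injective. We say that $c$ \textit{meets} the conditions in the filter, and write $c_\xi=c\restriction J_{<\xi}$.

Since $|\PP_\xi|<\beta_\xi$ and the rest of the product is $\kappa_\xi$-closed, the usual facts about Easton products apply \cite[Chapter~15]{Jech:ST}. If $c$ is $\PP$-generic, then $V[c]$ satisfies $\ZFC$, also with predicates for $V$ and $c$, and cofinalities are preserved if $\GCH$ holds in $V$. Moreover, $V[c_\xi]$ is closed under sequences of length less than $\kappa_\xi$ in $V[c]$, and the two models have the same sets of rank less than $\beta_\xi$. For $\xi=0$ this applies to $V$ itself.

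Let $\Pi_\xi$ be the group, in $V$, of level-preserving permutations $\pi$ of $J_{<\xi}$ such that $\ell\mapsto\pi\circ\ell$ is a permutation of $L_\xi$. It acts on conditions and on generics by $\pi p=p\circ\pi^{-1}$ and $\pi c=c\circ\pi^{-1}$. Of course, $V[\pi c]=V[c]$.

\subsection{The models}
By recursion on $\xi$ we define an equivalence relation $\sim$ on each $\Pi_\xi$-orbit of $\PP_\xi$-generics, together with several objects derived from it. Suppose that $c$ is $\PP_\xi$-generic and its equivalence class $[c]\in V[c]$ has been defined.

Let $\Sigma_\xi=\{c\circ\ell\mid\ell\in L_\xi\}$. A \textit{code} is a pair $d=\tup{\dot x,k}$, where $\dot x$ is a $\PP_\xi$-name and $k\in L_\xi$. For $s\in\Sigma_\xi$ we write
\[\val(d,s)=x\quad\text{if}\quad\{\dot x^{c'}\mid c'\in[c],\ c'\circ k=s\}=\{x\},\]
and if there is no such $x$, then $\val(d,s)$ is undefined. Let $D_\xi$ be the class of all these values, and let $M_\xi$ be the class of sets which are hereditarily in $D_\xi$. We will see shortly that $M_\xi\models\ZF$. Let $S_\xi=\tup{A_\xi,G_\xi,\sF_\xi}$ be the product, computed in $M_\xi$, of all the systems of rank below $\xi$ which have the property $\cK$ there. Its rank is below $\xi+\omega$. All of these objects depend only on $[c]$.

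The \textit{colour} $\chi(j)$ of an index $j=\tup{\xi,d,\ell,i}$ is $\val(d,c\circ\ell)$ if this is defined and belongs to $A_\xi$, and is the coset $G_\xi\in A_\xi$ otherwise. Unlike the previous objects, the colouring depends on $c$ itself. If $c$ is now generic for a longer product, we colour $J_\xi$ using $c_\xi$, and define the \textit{block} of $a\in A_\xi$ as
\[e^c_\xi(a)=\{c(j)\mid j\in J_\xi,\ \chi(j)=a\}.\]
We omit $c$ when it is clear from context. The recursion is completed by the following definition.

\begin{definition}
For $\PP_\xi$-generics in the same $\Pi_\xi$-orbit, $c\sim c'$ if for all $\eta<\xi$ we have $c_\eta\sim c'_\eta$, and $e^{c'}_\eta=e^c_\eta\circ g$ for some $g\in G_\eta$.
\end{definition}

It is easier to think of $D_\xi$ in terms of definability. For a $\PP_\xi$-generic $c$ and any $z\in V[c]$, let $D_\xi(z)$ be the class of sets which are definable in $\tup{V[c],\in,V}$ from $[c]$, $z$, and parameters in $V$. This is formalised in the same way as ordinal definability. Using a well-ordering of a large enough initial segment of $V$, we can definably well-order the members of $D_\xi(z)$ below any given rank, and do so uniformly for any set of $z$'s. When we speak of the \textit{least} member of $D_\xi(z)$ with some property, we mean in such a well-ordering.

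\begin{lemma}\label{lem:codes}
If $k\in L_\xi$, then $D_\xi(c\circ k)$ is the class of values $\val(d,c\circ k)$. The code $d$ can be chosen in $V$ from $k$ and the definition, independently of $c$. If the definition only produces sets of rank below $\xi+\omega$, we can take $d\in V_{\beta_\xi}$.
\end{lemma}
\begin{proof}
Every such value is definable. Conversely, let $\dot x$ name the set given by the definition, or $\varnothing$ if the definition fails. If $c'\sim c$ and $c'\circ k=c\circ k$, then the definition is read in the same model with the same parameters, so $\dot x^{c'}=\dot x^c$. Thus $d=\tup{\dot x,k}$ works. A name forced to have rank below $\xi+\omega$ is forced to equal a name in $V_{\beta_\xi}$.
\end{proof}

Any two members of $\Sigma_\xi$ are definable from a third, using parameters in $V$. So the usual argument for hereditarily definable sets shows that $M_\xi$ is an inner model of $\ZF$ in $V[c]$. It contains $V$ and $\Sigma_\xi$, and $S_\xi\in D_\xi(\varnothing)$. If $E$ is a support, then $c\restriction E$ is interdefinable with a member of $\Sigma_\xi$, so $D_\xi$ is the union of the classes $D_\xi(c\restriction E)$. By the lemma every $a\in A_\xi$ is a colour, so the blocks are non-empty and pairwise disjoint. Finally, for $\xi<\lambda$ both $[c_\xi]$ and $V[c_\xi]$ are definable from $[c_\lambda]$. Hence $D_\xi(z)\subseteq D_\lambda(z)$ and $M_\xi\subseteq M_\lambda$.

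\subsection{Lifting permutations}
Let $\xi\leq\lambda$ and $\pi\in\Pi_\xi$. A \textit{lift} of $\pi$ is a map $\bar\pi\in V$, defined on $J_{<\lambda}$, which extends $\pi$ and satisfies
\[\bar\pi\tup{\eta,d,\ell,i}=\tup{\eta,d,\bar\pi\circ\ell,\sigma_{\eta,d,\ell}(i)}\qquad(\xi\leq\eta<\lambda),\]
where each $\sigma_{\eta,d,\ell}$ is a permutation of $\kappa_\eta^+$.

\begin{lemma}[Lifting Lemma]
Every choice in $V$ of the permutations $\sigma_{\eta,d,\ell}$ determines a lift $\bar\pi$, and $\bar\pi\in\Pi_\lambda$. If $c$ is $\PP_\lambda$-generic and $\pi c_\xi\sim c_\xi$, then $\bar\pi c\sim c$, and $e_\eta^{\bar\pi c}=e_\eta^c$ for $\xi\leq\eta<\lambda$.
\end{lemma}
\begin{proof}
We use induction on $\lambda$. For $\xi\leq\eta<\lambda$ the lower part of $\bar\pi$ permutes $L_\eta$, so the formula defines a permutation of $J_\eta$. If $E$ is a support and $E'\subseteq J_{<\xi}$ is a support containing $\pi[E\cap J_{<\xi}]$, then $E'\cup\bar\pi[E]$ is a support. So $\bar\pi$ sends lists to lists. The same holds for its inverse, which is a lift of $\pi^{-1}$.

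Let $c'=\bar\pi c$ and $\xi\leq\eta<\lambda$. By induction $[c'_\eta]=[c_\eta]$, and $c'\circ(\bar\pi\circ\ell)=c\circ\ell$ for all $\ell\in L_\eta$. So for $j\in J_\eta$, the colour of $\bar\pi j$ according to $c'$ is the colour of $j$ according to $c$. As $c'(\bar\pi j)=c(j)$, we get $e^{c'}_\eta=e^c_\eta$. It follows that $c'\sim c$.
\end{proof}

Note that if $\pi$ fixes $E\cap J_{<\xi}$ pointwise, where $E$ is a support, and $\sigma_{\eta,d,\ell}(i)=i$ whenever $\tup{\eta,d,\ell,i}\in E$, then $\bar\pi$ fixes $E$ pointwise. This is the reason for the second clause in the definition of a support.

\begin{lemma}[Restriction Lemma]
Let $\xi<\lambda$ and let $E\subseteq J_{<\lambda}$ be a support. Suppose that $p\in\PP_\lambda$ forces a statement about $\tup{V[c],\in,V}$ whose parameters are $\PP_\xi$-names and the canonical names for $[c]$, $c\restriction E$ and $e_\xi$. Then $p\restriction(J_{<\xi}\cup E)$ forces it as well.
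\end{lemma}
\begin{proof}
Let $q\leq p\restriction(J_{<\xi}\cup E)$. On level $\eta$ the sets $E$, $\dom p$ and $\dom q$ have size at most $\kappa_\eta$, while the fibres have size $\kappa_\eta^+$. So the identity of $J_{<\xi}$ has a lift $\bar\pi$ which fixes $E$ pointwise and moves $\dom p\setminus(J_{<\xi}\cup E)$ off $\dom q$. By the Lifting Lemma, applying $\bar\pi$ to a generic does not change the value of any parameter. So $\bar\pi p$ forces the statement, and it is compatible with $q$.
\end{proof}

\begin{lemma}[Descent Lemma]
Let $\xi<\lambda$, let $c$ be $\PP_\lambda$-generic, let $E\subseteq J_{<\lambda}$ be a support, and let $X\in D_\lambda(\tup{c\restriction E,e_\xi})$. Assume that $X\in V[c_\xi]$, or else that $E=\varnothing$ and $X\subseteq V[c_\xi]$. Then $X\in D_\xi(c\restriction(E\cap J_{<\xi}))$.
\end{lemma}
\begin{proof}
Let $\dot X$ be the name given by the definition of $X$. In the second case the Restriction Lemma shows that membership in $X$ is decided by $c_\xi$, so $X\in V[c_\xi]$ in both cases. Apply that lemma to the statement that $\dot X$ equals a suitable $\PP_\xi$-name. We get a condition $r$, met by $c$, with $\dom r\subseteq E\setminus J_{<\xi}$, such that the following holds for $b=c_\xi$:
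\[\dot X^{b\cup h}=X\text{ whenever }h\text{ meets }r\text{ and is }V[b]\text{-generic for the levels in }[\xi,\lambda).\tag{$\dagger$}\]
This is expressible in $V[c_\xi]$ by the forcing relation.

Suppose that $b=\pi c_\xi$ is equivalent to $c_\xi$ and agrees with it on $E\cap J_{<\xi}$. As $c$ is injective, $\pi$ fixes this set pointwise. So the lift $\bar\pi$ in which every $\sigma_{\eta,d,\ell}$ is the identity fixes $E$ pointwise. Given $h$ as in $(\dagger)$, the generic $\bar\pi^{-1}(b\cup h)$ extends $c_\xi$ and meets $r$, so it interprets $\dot X$ as $X$. It agrees with $b\cup h$ on $E$, and it is equivalent to $b\cup h$ by the Lifting Lemma. Thus $(\dagger)$ holds for $b$.

So $X$ is the unique set satisfying $(\dagger)$ for all those $b\in[c_\xi]$ which extend $c\restriction(E\cap J_{<\xi})$, and this is a definition of the required form.
\end{proof}

From now on $c$ is $\PP$-generic, the objects with subscript $\xi$ are computed from $c_\xi$ (or from $c_{\xi+1}$, in the case of $e_\xi$), and $M=\bigcup_\xi M_\xi$.

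\begin{corollary}\label{cor:zf}
$M$ is a model of $\ZF+\lnot\AC$, and it has the same sets of rank below $\beta_\xi$ as $M_\xi$. In $M$ every non-empty set is the image of the power set of an ordinal.
\end{corollary}
\begin{proof}
By the Descent Lemma $M\cap V[c_\xi]=M_\xi$, and $V[c_\xi]$ contains all the sets of rank below $\beta_\xi$. So $M$ is almost universal in $V[c]$. It is also transitive and closed under the G\"odel operations, so it satisfies $\ZF$.

If $\{c(j)\mid j\in J_0\}$ could be well-ordered in $M$, then it would be contained in $D_1(c\restriction E)$ for one support $E$. By the Restriction Lemma each $c(j)$ would then lie in $V[c\restriction E]$, which is false for $j\notin E$.

If $X\in M_\xi$, then for some set of codes $\Delta\in V$, a restriction of $\val$ maps a subset of $\Delta\times\Sigma_\xi$ onto $X$, and this map is in $M_\xi$. The members of $\Sigma_\xi$ are sequences of binary sequences, so $\Delta\times\Sigma_\xi$ injects into the power set of an ordinal.
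\end{proof}

\subsection{The copies}
Fix $\xi$ and drop it from the notation for $A_\xi,G_\xi,\sF_\xi$ and $e_\xi$. Let $A^*=e[A]$ be the set of blocks. The bijection $e$ extends to an isomorphism between $R(A)$ and $R(A^*)$, as computed in $V[c_{\xi+1}]$. In general $e\notin M$. However, the set $eG=\{e\circ g\mid g\in G\}$ is the same for equivalent generics, so $eG\in D_{\xi+1}(\varnothing)$.

\begin{theorem}\label{thm:copy}
Suppose that $S_\xi$ is $\mu$-complete in $M_\xi$. Then for all $\alpha<\beta_\xi$, $e$ maps $N_\alpha(S_\xi)^M$ onto $R_\alpha(A^*)^M$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:zf} we may compute the first set in $M_\xi$ and the second in $M_{\xi+1}$. Let $x\in R_\alpha(A)^{V[c]}$. Its rank is below $\beta_\xi$, so $x\in V[c_\xi]$. By $\in$-induction it is enough to prove that
\[e(x)\in D_{\xi+1}\iff x\in D_\xi\text{ and }x\text{ is fixed by a member of }\sF.\]

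Suppose that $x\in D_\xi$ is fixed by $H\in\sF$. Let $a\in A$ have stabiliser $H$, and let $y\in e(a)$. If $e'=e\circ g$ and $y\in e'(a)$, then $g\in H$, so $e'(x)=e(x)$. Thus $e(x)$ is definable from $eG$, $x$, $a$ and $y$, all of which are in $D_{\xi+1}$.

Conversely, suppose that $X=e(x)\in D_{\xi+1}(c\restriction E)$, and let $\dot X$ be the name given by its definition. Since $x=e^{-1}(X)$, the Descent Lemma gives $x\in D_\xi$. The map $\chi\restriction(E\cap J_\xi)$ is definable from $[c_\xi]$ and $c\restriction(E\cap J_{<\xi})$, so its range is a small set in $M_\xi$. By completeness, the pointwise stabiliser $H$ of this range is in $\sF$. Fix $g\in H$. We will show that $g$ fixes $x$.

We first find $\rho\in\Pi_{\xi+1}$ which fixes $J_{<\xi}\cup E$ pointwise and satisfies
\[\chi(\rho j)=g\chi(j)\qquad\text{for all }j\in J_\xi.\]
Let $g=\val(d,c\circ k)$. If $j$ is an index with list $\ell$, then $g\chi(j)$ is defined from $c\circ\ell$ and $c\circ k$ by a definition which depends only on $d$ and the fibre of $j$. By Lemma~\ref{lem:codes} there is a function in $V$ assigning to the fibre of $j$ a fibre of colour $g\chi(j)$, whose list enumerates $\rng\ell\cup\rng k$. There are only $\beta_\xi$ fibres, and each has $\kappa_\xi^+$ points outside $E$. So in $V$ there is an injection $u$ of $J_\xi\setminus E$ into itself which follows this assignment, and then $\chi(uj)=g\chi(j)$. In the same way there is an injection $v\in V$ with $\chi(vj)=g^{-1}\chi(j)$.

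The proof of the Cantor--Bernstein theorem gives a permutation $\rho\in V$ of $J_\xi\setminus E$ such that for each $j$, either $\rho j=uj$ or $v(\rho j)=j$. In both cases $\chi(\rho j)=g\chi(j)$. Extend $\rho$ by the identity. The equation holds on $E\cap J_\xi$ as well, since $g\in H$. The lists of $\rho j$ and $\rho^{-1}j$ only mention indices from $k$ and from the list of $j$. So $\rho$ and $\rho^{-1}$ send supports containing $\rng k$ to supports, and $\rho\in\Pi_{\xi+1}$.

Let $c'=\rho c_{\xi+1}$. Then $c'_\xi=c_\xi$ and $e^{c'}=e\circ g^{-1}$, so $c'\sim c_{\xi+1}$. As $c'$ agrees with $c$ on $E$, we have $\dot X^{c'}=X$. Let $\dot x$ be a $\PP_\xi$-name for $x$. By the Restriction Lemma, $\dot e(\dot x)=\dot X$ is forced by a condition which is met by $c$ and has its domain inside $J_{<\xi}\cup E$. This condition is met by $c'$ too. Therefore $e(g^{-1}x)=X=e(x)$, and so $gx=x$.
\end{proof}

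\begin{corollary}\label{cor:realised}
If each $S_\xi$ is $\mu$-complete in $M_\xi$, then in $M$ every system with the property $\cK$ is realised.
\end{corollary}
\begin{proof}
Given such a system $S$ and an ordinal $\alpha$, take $\xi$ above $\alpha$ and the rank of $S$. By Corollary~\ref{cor:zf}, $S$ belongs to $M_\xi$ and has the property $\cK$ there, so it is a factor of $S_\xi$. Let $A'$ be the image of its atoms under $e_\xi$. By Theorem~\ref{thm:copy}, $A'\in M$, and $e_\xi$ restricts to an isomorphism between $N_\alpha(S)^M$ and $R_\alpha(A')^M$. So $A'$ is an $\alpha$-copy of $S$ in $M$.
\end{proof}

\section{First application: dependent and well-ordered choice}\label{sec:dc}
\begin{proposition}\label{prop:dc}
If $\mu\neq\infty$, then $M$ and each $M_\xi$ satisfy $\DC_{<\mu}$.
\end{proposition}
\begin{proof}
Let $\tup{x_\gamma\mid\gamma<\nu}\in V[c_\xi]$ be a sequence from $M_\xi$, with $\nu<\mu$. In $V[c_\xi]$ choose $d_\gamma,\ell_\gamma$ such that $x_\gamma=\val(d_\gamma,c\circ\ell_\gamma)$. As $\nu<\kappa_0$, the sequence of these pairs is in $V$, and one support $E$ contains the ranges of all the $\ell_\gamma$. So the original sequence is in $D_\xi(c\restriction E)$, and hence in $M_\xi$.

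Thus $M_\xi$ is closed under sequences of length less than $\mu$ in $V[c_\xi]$, and it follows that $M$ is closed under such sequences in $V[c]$. An inner model of a model of $\ZFC$ with this property satisfies $\DC_{<\mu}$.
\end{proof}

\begin{proposition}\label{prop:wo}
If $\mu=\infty$, then $M$ and each $M_\lambda$ satisfy $\ACWO$.
\end{proposition}
\begin{proof}
It is enough to treat $M_\lambda$ for $\lambda>0$. We show that for every support $E\subseteq J_{<\lambda}$ there is a support $E'\supseteq E$ such that each $X\in D_\lambda(c\restriction E)$ which meets $D_\lambda$ also meets $D_\lambda(c\restriction E')$. Given a sequence of non-empty sets in $M_\lambda\cap D_\lambda(c\restriction E)$, indexed by an ordinal, we can then choose from each term its least element in $D_\lambda(c\restriction E')$.

For $\eta<\lambda$, let $\gamma_\eta<\kappa_\eta^+$ be above the last coordinates of the members of $E\cap J_\eta$. Define $E'$ by recursion on the levels: $\tup{\eta,d,\ell,i}\in E'$ if $\rng\ell\subseteq E'$ and $i<\gamma_\eta+\kappa_\eta$. This is a support containing $E$.

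Let $\dot X$ be the name given by the definition of $X$. Any condition forcing that $\dot X$ meets $D_\lambda$ has an extension $p$ forcing $\val(d,\dot c\circ k)\in\dot X$, for some $d$ and $k$. Let $Z$ be a support containing $E\cup\rng k$. By the Restriction Lemma, with $\xi=0$, the same statement is forced by $p\restriction Z$.

On level $\eta$ the set $Z$ has size at most $\kappa_\eta$, and $\dom p$ has size less than $\kappa_\eta$. So there is a lift $\bar\pi$ of the empty permutation which fixes $E$ pointwise, and moves the last coordinate of each member of $(Z\setminus E)\cap J_\eta$ to an ordinal in $[\gamma_\eta,\gamma_\eta+\kappa_\eta)$ that is not used in $\dom p\cap J_\eta$. By induction on the levels, $\bar\pi[Z]\subseteq E'$. The condition $\bar\pi(p\restriction Z)$ is compatible with $p$, and by the Lifting Lemma it forces $\val(d,\dot c\circ\bar\pi\circ k)\in\dot X$. This value is in $D_\lambda(\dot c\restriction E')$, so we are done by density.
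\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cK$ be $\mu$-completeness, with $\mu=\infty$ for the second part. By the two propositions $M$ satisfies the required choice principle, and so does each $M_\xi$. So $S_\xi$, being a product of $\mu$-complete systems, is $\mu$-complete in $M_\xi$. Now apply Corollaries~\ref{cor:zf} and~\ref{cor:realised}.
\end{proof}

\section{Second application: prime ideals}\label{sec:bpi}
In this section $\mu=\omega$ and $\cK$ is extreme amenability. The lists are now just the finite injective sequences of indices, and the hypothesis of Theorem~\ref{thm:copy} is automatic.

At each stage there are two kinds of symmetry to overcome. The first lies inside the blocks, and we deal with it as Halpern and L\'evy did, for finitely many blocks at a time. The second permutes the blocks. There we use extreme amenability to find an invariant ultrafilter along which the partial solutions can be glued.\footnote{Gluing along a fine ultrafilter is a known way of reducing $\BPI$ to a single instance under small violations of choice; compare \cite{Blass:1979}.}

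\subsection{Inside the blocks}
We use the following case of \cite[Theorem~1]{HalpernLauchli}.

\begin{theorem*}[Halpern--L\"auchli]
Let $T_1,\dots,T_n$ be finitely branching rooted trees of height $\omega$ without maximal nodes, and colour $\prod_kT_k$ with two colours. Then there are nodes $t_k\in T_k$, all on the same level, and sets $W_k\subseteq T_k$, such that every immediate successor of $t_k$ has an extension in $W_k$, and $\prod_kW_k$ is monochromatic.
\end{theorem*}

\begin{lemma}[$\ZFC$]\label{lem:grid}
Let $X_1,\dots,X_n$ be non-empty spaces, each with a given base of non-empty open sets, and colour $\prod_kX_k$ with two colours. Then there are basic open sets $O_k\subseteq X_k$ and a colour $\varepsilon$ with the following property. For any finite families $\cY_k$ of basic open subsets of $O_k$, there are sets $Z_k\subseteq X_k$ meeting every member of $\cY_k$, such that all of $\prod_kZ_k$ has colour $\varepsilon$.
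\end{lemma}
\begin{proof}
Otherwise, for each $\vec O$ and $\varepsilon$ fix families $\cY_k(\vec O,\varepsilon)$ which witness the failure. We build trees $T_k$, labelled by basic open subsets of $X_k$, one level at a time. Label the roots arbitrarily. A node of $T_k$ with label $O$ gets one successor with label $O$. It also gets a successor labelled by each member of $\cY_k(\vec O,\varepsilon)$, for each $\varepsilon$ and each tuple $\vec O$ of labels from the current level with $O_k=O$. The trees are finitely branching, and labels decrease along branches.

Choose a point in the label of each node, and use these points to colour $\prod_kT_k$. Let $t_k$ and $W_k$ be given by the Halpern--L\"auchli theorem, let $\varepsilon$ be the colour of $\prod_kW_k$, and let $O_k$ be the label of $t_k$. The points chosen for $W_k$ meet every member of $\cY_k(\vec O,\varepsilon)$, which is a contradiction.
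\end{proof}

We give each block $e_\xi(a)$ the topology whose basic open sets are the non-empty sets $\{y\in e_\xi(a)\mid u\subseteq y\}$, for $u\in(2^{<\kappa_\xi})^V$. Each of these is definable from the block and a parameter in $V$.

\begin{lemma}[Continuity Lemma]
Let $y_1,\dots,y_n$ be distinct members of blocks of level $\xi$. Suppose that $\varphi(y_1,\dots,y_n)$ holds in $\tup{V[c_{\xi+1}],\in,V}$, where the other parameters are among $[c_{\xi+1}]$, $e_\xi$, and the members of $V[c_\xi]$. Then there are pairwise disjoint basic neighbourhoods $O_k$ of $y_k$, each in the block of $y_k$, such that $\varphi$ holds of every tuple in $\prod_kO_k$.
\end{lemma}
\begin{proof}
Let $y_k=c(j_k)$. There is a support which meets $J_\xi$ exactly in $\{j_1,\dots,j_n\}$. So by the Restriction Lemma, $\varphi(\dot c(j_1),\dots,\dot c(j_n))$ is forced by some $p$, met by $c$, with $\dom p\cap J_\xi=\{j_1,\dots,j_n\}$. We may assume that the sequences $p(j_k)$ are pairwise incompatible. Let $O_k$ be the neighbourhood determined by $p(j_k)$.

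If $c(j'_k)\in O_k$ for each $k$, then the $j'_k$ are distinct and $\chi(j'_k)=\chi(j_k)$. So there is a colour-preserving permutation $\rho$ of finitely many members of $J_\xi$ with $\rho j'_k=j_k$. Being finite, it is in $V$, and we may regard it as a member of $\Pi_{\xi+1}$. The generic $\rho c_{\xi+1}$ extends $c_\xi$ and gives the same $e_\xi$, so it is equivalent to $c_{\xi+1}$. It meets $p$, and its value at $j_k$ is $c(j'_k)$. Hence $\varphi(c(j'_1),\dots,c(j'_n))$ holds.
\end{proof}

\subsection{The induction}
In order to pass through limit stages, we prove that ultrafilters can be found without using any Cohen generics as parameters.

\begin{theorem}\label{thm:bpi}
For every $\lambda$, each non-trivial Boolean algebra $B\in M_\lambda\cap D_\lambda(\varnothing)$ has an ultrafilter in $D_\lambda(\varnothing)$. Consequently, $M_\lambda\models\BPI$.
\end{theorem}
\begin{proof}
The second statement follows by applying the first to the free product of all the non-trivial algebras in $V_\alpha^{M_\lambda}$, for each $\alpha$. We prove the first by induction. For $\lambda=0$ it holds since $D_0(\varnothing)=V$.

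Suppose that $\lambda$ is a limit. For $\xi<\lambda$, let $B_\xi$ be the set of members of $B$ which lie in $D_\lambda(s)$ for some $s\in\Sigma_\xi$. Since lists are finite, this is a continuous increasing sequence of subalgebras whose union is $B$, and the sequence is in $D_\lambda(\varnothing)$.

Let $\Phi\in D_\lambda(\varnothing)$ be a proper filter of $B_\xi$. For some set of codes $\Delta\in V$, a restriction of $\val$ maps a subset of $\Delta\times\Sigma_\xi$ onto $B_\xi$. Pull back $\Phi$ and the order of $B_\xi$ along this map. The results are subsets of $M_\xi$ which lie in $D_\lambda(\varnothing)$, so by the Descent Lemma they lie in $D_\xi(\varnothing)$. Thus $B_\xi/\Phi$ is isomorphic, by a map in $D_\lambda(\varnothing)$, to an algebra in $M_\xi\cap D_\xi(\varnothing)$. By induction, $\Phi$ extends to an ultrafilter of $B_\xi$ in $D_\lambda(\varnothing)$.

We can therefore recursively let $U_\xi$ be the least ultrafilter of $B_\xi$ in $D_\lambda(\varnothing)$ which contains $\bigcup_{\eta<\xi}U_\eta$. The recursion is definable, so at each step this union generates a proper filter in $D_\lambda(\varnothing)$. Then $\bigcup_{\xi<\lambda}U_\xi$ is the required ultrafilter.

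Suppose now that $\lambda=\xi+1$, and write $A,G,e,A^*$ as in Theorem~\ref{thm:copy}. Let $T=\Sigma_\xi\times(A^*)^{<\omega}$, preordered by inclusion of ranges in both coordinates. This is a directed set in $M_\lambda\cap D_\lambda(\varnothing)$. For $t\in T$, let $B_t$ be the set of members of $B$ which lie in $D_\lambda(\tup{t,\vec y})$ for some finite tuple $\vec y$ taken from the blocks listed in $t$. The subalgebras $B_t$ increase with $t$, their union is $B$, and $t\mapsto B_t$ is in $D_\lambda(\varnothing)$.

\begin{claim}\label{claim:local}
Each $B_t$ has an ultrafilter in $D_\lambda(t)$.
\end{claim}
\begin{proof}[Proof of Claim]
By recursion along the well-ordering of $D_\lambda(t)$, find $\Phi$ which is maximal among the proper filters of $B_t$ that lie in $D_\lambda(t)$. Suppose that $\Phi$ does not decide some $b\in B_t$. Write $b=f(y_1,\dots,y_n)$, where the $y_k$ are distinct members of the blocks of $t$, and $f\in D_\lambda(t)$ is a function from the $n$-tuples of members of these blocks into $B_t$. By maximality $b\notin D_\lambda(t)$, so $n>0$.

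As $t$ is definable from $e$ and a member of $V[c_\xi]$, the Continuity Lemma applies to statements about $f$ and $\Phi$. It gives disjoint basic neighbourhoods $X_k$ of $y_k$ such that $\Phi$ decides no value of $f$ on $\prod_kX_k$. In $V[c_\lambda]$ extend $\Phi$ to an ultrafilter $U^*$ of $B_t$, and colour $\vec z\in\prod_kX_k$ according to whether $f(\vec z)\in U^*$. Let $O_k$ and $\varepsilon$ be given by Lemma~\ref{lem:grid}. Replacing $f$ by its complement if necessary, we may assume that $\varepsilon$ is the colour ``$f(\vec z)\in U^*$''.

The filter generated by $\Phi$ and $f[\prod_kO_k]$ is in $D_\lambda(t)$ and is larger than $\Phi$, so it is improper. Hence there are finite non-empty sets $Y_k\subseteq O_k$ such that
\[\lnot\bigwedge f\Big[\prod_kY_k\Big]\in\Phi.\]
Apply the Continuity Lemma to an enumeration of $\bigcup_kY_k$. We get basic neighbourhoods $O_y\subseteq O_k$, for $y\in Y_k$, such that the displayed statement remains true when each $y$ is replaced by any point of $O_y$. By the choice of the sets $O_k$, we can pick these points so that all the resulting values of $f$ are in $U^*$. Their meet is then in $U^*$, while its complement is in $\Phi\subseteq U^*$. This is impossible.
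\end{proof}

\begin{claim}\label{claim:fine}
The algebra $\power(T)^{M_\lambda}$ has an ultrafilter $W\in D_\lambda(\varnothing)$ which contains every cone $\{t'\mid t'\geq t\}$.
\end{claim}
\begin{proof}[Proof of Claim]
Work in $M_\xi$, which satisfies $\BPI$ by induction. Let $T_0=\Sigma_\xi\times A^{<\omega}$, where the members of $\Sigma_\xi$ are regarded as pure sets. The cones of $T_0$ are symmetric, and they generate a proper $G$-invariant filter. So the symmetric subsets of $T_0$, taken modulo this filter, form a non-trivial $G$-algebra $C$. By Lemma~\ref{lem:ea}, $S_\xi$ is extremely amenable and $C_G$ is non-trivial.

Since $C_G\in D_\xi(\varnothing)$, the induction hypothesis provides a $G$-invariant ultrafilter $W_0\in D_\xi(\varnothing)$ on the symmetric subsets of $T_0$ which contains the cones. By Theorem~\ref{thm:copy}, $W=e(W_0)$ is an ultrafilter of $\power(T)^{M_\lambda}$, and it contains the cones. By invariance $W=e'(W_0)$ for every $e'\in eG$, so $W\in D_\lambda(\varnothing)$.
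\end{proof}

Let $U_t$ be the least ultrafilter of $B_t$ in $D_\lambda(t)$, so that $t\mapsto U_t$ is in $D_\lambda(\varnothing)$. For $b\in B$ the set $\{t\mid b\in U_t\}$ is in $M_\lambda$, and we may define
\[U=\{b\in B\mid\{t\in T\mid b\in U_t\}\in W\}\in D_\lambda(\varnothing).\]
Any finitely many members of $B$ belong to $B_t$ for all $t$ in some cone. So $U$ is an ultrafilter of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every Boolean algebra in $M$ lies in some $M_\lambda$, so $M\models\BPI$. Work in $M$. If $N(S)\models\BPI$, then by Lemma~\ref{lem:ea} there is an extremely amenable system with the same permutation model, and hence with the same copies. It is realised by Corollary~\ref{cor:realised}. Conversely, suppose that $S$ is realised. For limit $\alpha$, the statement that every non-trivial Boolean algebra has an ultrafilter holds in $R_\alpha(A^*)$ for any set $A^*$. By transfer it holds in $N_\alpha(S)$, so $N(S)\models\BPI$.
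\end{proof}

\section{Non plus ultra}\label{sec:no}
\subsection{Dependent Choice}
We now prove Theorem~\ref{thm:B}. Work in $\ZF+\DC_{<\mu}$, where $\mu$ is regular and uncountable. We will find a kind of structure which can always be added without harming $\DC_{<\mu}$, but which cannot be added infinitely many times in succession.

A \textit{graded set} is a set $C$ with a function $h\colon C\to\mu$ whose range is unbounded. For small $x\subseteq C$ let $\|x\|=\sup\{h(a)+1\mid a\in x\}$, which is less than $\mu$. We say that $C$ is \textit{stunted} if for every $\mu$-sequence of small subsets of $C$ these ordinals are bounded below $\mu$. For graded sets $A$ and $C$, write $A\prec C$ if there is $f\colon[A]^{<\mu}\to[C]^{<\mu}$ such that $\|f(x)\|>\|x\|$ for all non-empty $x$.

The first lemma follows the pattern of the argument by which Hyttinen and V\"a\"an\"anen \cite{HV} showed that their strict ordering of trees is well-founded.

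\begin{lemma}\label{lem:wf}
If $\tup{C_n\mid n<\omega}$ are graded sets with $C_{n+1}\prec C_n$ for all $n$, then $C_0$ is not stunted.
\end{lemma}
\begin{proof}
Choose witnesses $f_n$ for $C_{n+1}\prec C_n$, and points $a_n\in C_n$. By recursion on $\gamma<\mu$, for all $n$ at once, define the small sets
\[x_n^\gamma=\{a_n\}\cup\bigcup_{\beta<\gamma}f_n(x^\beta_{n+1})\subseteq C_n.\]
By induction on $\gamma$ we have $\|x^\gamma_n\|\geq\gamma$ for all $n$.
\end{proof}

\begin{lemma}\label{lem:step}
For every graded set $C$ there is a system $S$ such that $N(S)$ satisfies $\DC_{<\mu}$, and in $N(S)$ the atoms form a stunted graded set $A$ with $A\prec C$.
\end{lemma}
\begin{proof}
A \textit{piece} is a small set $s$, with functions $h\colon s\to\mu$ and $f\colon\power(s)\to[C]^{<\mu}$, such that
\[f(\varnothing)=\varnothing,\qquad f(x\cup y)=f(x)\cup f(y),\qquad\|f(x)\|>\|x\|\text{ for }x\neq\varnothing.\]
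Any subset of a piece is a piece. The disjoint union of two pieces is a piece in a unique way, since $f$ is determined by its restrictions to the two parts.

Let $A$ be the disjoint union of $\omega$ copies of each piece whose domain is an ordinal, and let $I$ be the ideal of sets which meet only finitely many of these summands. Then $h$ is defined on $A$, and $f$ extends additively to $I$, making each member of $I$ a piece. As $C$ is graded there are one-point pieces with any value of $h$, so $A$ is graded. Every piece has an isomorphic copy in $I$ which is disjoint from any given member of $I$. Let $G$ be the group of permutations of $A$ which preserve $h$, $I$ and $f$, and let $\sF$ be generated by the pointwise stabilisers $\fix(s)$, for $s\in I$. This defines $S$.

Suppose that $\phi\colon s\to s'$ is an isomorphism between members of $I$. If they are disjoint, then by additivity the involution which exchanges them along $\phi$, and fixes everything else, is in $G$. In general we can pass through a third copy which is disjoint from both, so $\phi$ always extends to some $g\in G$. If $y$ is supported by $s$, that is, fixed by $\fix(s)$, then $gy$ depends only on $\phi$. We denote it by $\phi(y)$, and note that it is supported by $s'$.

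Any point outside $s\in I$ can be exchanged, by a member of $\fix(s)$, with a point outside any given member of $I$. Two things follow. First, a set of atoms with a well-ordering supported by $s$ is contained in $s$, so $[A]^{<\mu}=I$ in $N(S)$, and $f$ witnesses $A\prec C$ there. Secondly, if a sequence of members of $I$ is supported by $s$, then all its terms are subsets of $s$. So $A$ is stunted in $N(S)$.

It remains to prove $\DC_\nu$ in $N(S)$, for infinite $\nu<\mu$. The filter is not even countably complete, so we will have to move the supports as we go.\footnote{Arguments of this kind appear in \cite{KS:DC,Zapletal,Kihara}.} Let $R$ be an instance of $\DC_\nu$ in $N(S)$, supported by $s_0\in I$. For $\gamma\leq\nu$ we construct $s_\gamma\in I$ containing $s_0$, an $R$-path $t_\gamma$ of length $\gamma$ supported by $s_\gamma$, and commuting embeddings of pieces $\phi_{\beta\gamma}\colon s_\beta\to s_\gamma$, for $\beta<\gamma$. The embeddings will fix $s_0$ pointwise and satisfy $\phi_{\beta\gamma}(t_\beta)=t_\gamma\restriction\beta$. By $\DC_\nu$ it is enough to show that the construction can always be continued. At a successor step, extend the path by one term, enlarge the support, and use the inclusion.

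At a limit $\gamma\leq\nu$, let $s$ be the direct limit of the sets $s_\beta$, which we regard for now as subsets of $s$. It is small, $h$ is defined on it, and $f(x)$ is defined whenever $x$ is contained in some $s_\beta$. Take a small $z\subseteq C$ which contains $\bigcup_{\beta<\gamma}f(s_\beta)$ and has $\|z\|>\|s\|$, and set $f(x)=z$ for all other $x\subseteq s$. This makes $s$ a piece. Copying $s\setminus s_0$ to a member of $I$ disjoint from $s_0$, we get an isomorphism, fixing $s_0$, between $s$ and some $s_\gamma\in I$. This gives the maps $\phi_{\beta\gamma}$. They extend to members of $\fix(s_0)$, so the sequences $\phi_{\beta\gamma}(t_\beta)$ are $R$-paths. These paths extend one another, and each is supported by $s_\gamma$. Let $t_\gamma$ be their union.

In the end, $t_\nu$ is an $R$-path of length $\nu$ in $N(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that all the systems from Lemma~\ref{lem:step} are realised. By transfer, for every graded set $C$ there is a stunted graded set $A\prec C$. Start from $\mu$, graded by the identity. Using $\DC$, and always taking witnesses of minimal rank, we obtain stunted sets $C_n$ with $C_{n+1}\prec C_n$ for all $n$. This contradicts Lemma~\ref{lem:wf}.
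\end{proof}

\subsection{Supercompact cardinals}
Karagila observes that a Morris coding which violates $\DC$ must destroy supercompactness, and asks whether structural failures can spare it. There is an obstacle even without the coding. Following Woodin \cite{Woodin}, in $\ZF$ we call $\delta$ \textit{supercompact} if for every $\alpha>\delta$ there are $\beta>\alpha$ and an elementary $j\colon V_\beta\to N$ with critical point $\delta$, such that $N$ is transitive, $N^{V_\alpha}\subseteq N$, and $j(\delta)>\alpha$.

\begin{proposition}[$\ZF$]
If $\delta$ is supercompact, then no non-trivial system in $V_\delta$ has a $\delta$-copy.
\end{proposition}
\begin{proof}
Suppose that $A^*$ is a $\delta$-copy of such a system, with atoms $A$. By transfer, every member of $V_\delta$ which injects into $A^*$ also injects into $A$. Take $j$ as above, for a limit $\alpha$ above $\delta$ and the rank of $A^*$. Then $j(A)=A$, $A^*\in j(V_\delta)$, and $j\restriction A^*\in N$ is an injection of $A^*$ into $j(A^*)$. By elementarity, $A^*$ injects into $A$. But no member of $V_\delta$ maps onto a $\delta$-copy of a non-trivial system.
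\end{proof}

\section{A short bestiary}\label{sec:beasts}
We record a few concrete consequences. In each case it is enough to check the statement in a permutation model and apply transfer, which also gives counterexamples in a proper class of cardinalities.

\subsection{With the Prime Ideal Theorem}
\begin{corollary}
It is consistent with $\ZF+\BPI$ that every set is the image of a Dedekind-finite set, and every partial order embeds into the cardinals.
\end{corollary}
\begin{proof}
Work in the model of Theorem~\ref{thm:A}, which has the same $V_{\omega+\omega}$ as $V$. The group $\aut(\QQ,<)$, with finite supports, is extremely amenable by a theorem of Pestov \cite{Pestov}. Given a set $X$, the product of $X$ copies of this system is extremely amenable by Lemma~\ref{lem:ea}, so it is realised. In its permutation model the set of atoms $X\times\QQ$ is Dedekind-finite and maps onto $X$.

Let $Y,Z\subseteq X$ and $x\in Y\setminus Z$. Every group in the filter has an element which moves a point of $\{x\}\times\QQ$ and fixes $Z\times\QQ$ pointwise, so $Y\times\QQ$ does not inject into $Z\times\QQ$. Thus $\power(X)$ embeds into the cardinals, and so does every partial order on $X$.
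\end{proof}

Without $\BPI$ both statements hold in Karagila's model, and the consistency of the second goes back to Forti and Honsell \cite{FortiHonsell}.

\subsection{With dependent or well-ordered choice}
As in Blass \cite{Blass:1983}, $H^1(X,K)$ is the class of isomorphism types of $K$-torsors over the discrete space $X$.

\begin{corollary}
The following hold in the models of Theorem~\ref{thm:C}.
\begin{enumerate}
\item For every non-trivial group $K$, $H^1(X,K)$ is trivial if $X$ is small, and is a proper class otherwise.
\item Every family of pairs indexed by $X$ has a choice function if and only if $X$ is small.
\item Every field has an infinite dimensional vector space whose only endomorphisms are scalar multiplications.
\end{enumerate}
\end{corollary}
\begin{proof}
For small $X$, (1) and (2) follow from choice for small families. If $X$ is not small, let $\bigoplus_XK$ act on $X\times K$ by left multiplication, with the filter generated by the pointwise stabilisers of $Y\times K$ for small $Y\subseteq X$. This system is $\mu$-complete and non-trivial. In its permutation model right multiplication makes the atoms a $K$-torsor over $X$ with no section. This proves (1), and taking $|K|=2$ proves (2).

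For (3) we follow L\"auchli \cite{Lauchli}. Let $F$ be a field, and let $X$ be a set which is not small; there is one, since $\AC$ fails. Let the atoms be the vector space $F^{(X)}$, with all linear automorphisms and small supports. An endomorphism $L$ in the permutation model is supported by $F^{(Y)}$ for some small $Y\subseteq X$. Suppose that $x\in X\setminus Y$, and $z$ is a vector whose coordinate $z_x$ is $0$. Then $L$ commutes with the automorphism $u\mapsto u+u_xz$, and evaluating at the basis vector $x$ gives $Lz=(Lx)_xz$. One $x$ will serve for any two vectors, so $L$ is a scalar.
\end{proof}

The first item includes finite groups, a case which is left as a question in \cite{Karagila:Failures}.

\subsection{Kinna--Wagner Principles}
Recall that $\KWP_\alpha$ states that every set injects into $\power^\alpha(\eta)$ for some ordinal $\eta$. In \cite[\S6]{Karagila:Failures} Karagila considers how far structural failures can push the failure of these principles. By Corollary~\ref{cor:zf}, taking preimages, all of our models satisfy $\KWP_2$. So realising \textit{every} permutation system is compatible with $\KWP_2$. This is sharp, since it produces amorphous sets, whereas $\KWP_1$ implies that every set can be linearly ordered.

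\section{Further research}
Theorems~\ref{thm:A} and~\ref{thm:B} decide, in opposite directions, whether $\BPI$ and $\DC_{<\mu}$ can coexist with all the structural failures that they individually allow. For $\ACWO$ we have only dealt with $\infty$-complete systems. This leaves out the classical permutation models of $\ACWO$, such as those given by cofinal orbits \cite{Zapletal}.

\begin{question}
Is it consistent with $\ZF+\ACWO$ that every system whose permutation model satisfies $\ACWO$ is realised?
\end{question}

The proof of Theorem~\ref{thm:bpi} uses the full strength of $\BPI$ at one stage in order to glue ultrafilters at the next, so it does not apply directly to weaker principles.

\begin{question}
Does Theorem~\ref{thm:A} hold with the Ordering Principle, or with choice from finite sets, in place of $\BPI$?
\end{question}

Finally, in our models the axiom of choice can be restored by a class forcing, and in Karagila's it cannot.

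\begin{question}
Is there a model as in Theorem~\ref{thm:A} which has no outer model of $\ZFC$ with the same ordinals?
\end{question}

\begin{thebibliography}{99}
\bibitem{Blass:1979} A.~Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. \textbf{255} (1979), 31--59.
\bibitem{Blass:1983} A.~Blass, \emph{Cohomology detects failures of the axiom of choice}, Trans. Amer. Math. Soc. \textbf{279} (1983), 257--269.
\bibitem{Blass:1986} A.~Blass, \emph{Prime ideals yield almost maximal ideals}, Fund. Math. \textbf{127} (1986), 57--66.
\bibitem{Blass:2011} A.~Blass, \emph{Partitions and permutation groups}, Model theoretic methods in finite combinatorics, Contemp. Math., vol.~558, Amer. Math. Soc., 2011, pp.~453--466.
\bibitem{FortiHonsell} M.~Forti and F.~Honsell, \emph{The consistency of the axiom of universality for the ordering of cardinalities}, J. Symbolic Logic \textbf{50} (1985), 502--509.
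\bibitem{HalpernLauchli} J.~D. Halpern and H.~L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.
\bibitem{HalpernLevy} J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Axiomatic Set Theory, Proc. Sympos. Pure Math., vol.~XIII, Part~I, Amer. Math. Soc., 1971, pp.~83--134.
\bibitem{HV} T.~Hyttinen and J.~V\"a\"an\"anen, \emph{On Scott and Karp trees of uncountable models}, J. Symbolic Logic \textbf{55} (1990), 897--908.
\bibitem{Jech:AC} T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.
\bibitem{Jech:ST} T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.
\bibitem{Karagila:Failures} A.~Karagila, \emph{Iterated failures of choice}, arXiv:1911.09285.
\bibitem{KS:DC} A.~Karagila and J.~Schilhan, \emph{Geometric condition for Dependent Choice}, arXiv:2212.10261.
\bibitem{KS:Theory} A.~Karagila and J.~Schilhan, \emph{Towards a theory of symmetric extensions}, arXiv:2602.17338.
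\bibitem{Kihara} T.~Kihara, \emph{Atomic toposes, choice spectra and model-theoretic stability}, arXiv:2609.21111.
\bibitem{Lauchli} H.~L\"auchli, \emph{Auswahlaxiom in der Algebra}, Comment. Math. Helv. \textbf{37} (1962/63), 1--18.
\bibitem{Pestov} V.~Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4149--4165.
\bibitem{Pincus:1972} D.~Pincus, \emph{Zermelo--Fraenkel consistency results by Fraenkel--Mostowski methods}, J. Symbolic Logic \textbf{37} (1972), 721--743.
\bibitem{Pincus:1977} D.~Pincus, \emph{Adding dependent choice}, Ann. Math. Logic \textbf{11} (1977), 105--145.
\bibitem{Ransom} B.~Ransom, \emph{On BPI in symmetric extensions part 1}, arXiv:2511.21684.
\bibitem{Stefanovic} N.~Stefanovi\'c, \emph{Alternatives to the Halpern--L\"auchli theorem}, Ann. Pure Appl. Logic \textbf{174} (2023).
\bibitem{Woodin} W.~H. Woodin, \emph{Suitable extender models I}, J. Math. Log. \textbf{10} (2010), 101--339.
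\bibitem{Zapletal} J.~Zapletal, \emph{Dynamical ideals and the axiom of choice}, arXiv:2404.10612.
\end{thebibliography}
\end{document}
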